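\documentclass{amsart}
\usepackage{amssymb,amsmath,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qn}[thm]{Question}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Positive monodromy for configurations of symplectic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gay showed that the concave boundary of a positive configuration of symplectic surfaces has an open book with monodromy $\delta\sigma^{-1}$, where $\delta$ is the boundary multitwist and $\sigma$ has one twist for each intersection point. He used the adjunction inequality to show that this monodromy is often not a product of right-handed Dehn twists. We prove a converse. For $3$--edge-connected configurations with $b^+>3$ and no exceptional spheres, we determine exactly when it is a product of right-handed twists about nonseparating curves. For every configuration without a separating node, the adjunction inequality suffices once one handle is added. All the configurations so obtained are fibers of symplectic Lefschetz pencils, and their boundaries have Stein fillings of unbounded Euler characteristic. At separating nodes we find a second obstruction.
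\end{abstract}

\maketitle

\section{Main Results}

Manifolds are oriented, and graphs are finite and connected. A \emph{configuration graph} is a graph $G$ without loops whose vertices $v_i$ carry labels $(g_i,m_i)$. It describes a union of closed symplectic surfaces $\Sigma_i$, of genus $g_i$ and self-intersection $m_i$, with one positive transverse intersection for each edge. We write $b^+(G)$ for the number of positive eigenvalues of the intersection matrix, $d_i$ for the degree of $v_i$, and $n_i=m_i+d_i$. Following Gay~\cite{Gay}, we call $G$ \emph{positive} if every $n_i$ is positive.

For such a graph, take a surface of genus $g_i$ with $n_i$ boundary components for each vertex, and form a connected sum for each edge. The result $\Sigma(G)$ has genus $g$ and $n=\sum n_i$ boundary components, where
\[ 2g-2-n=\sum_i(2g_i-2-m_i). \]
Let $\delta$ be the product of the right-handed Dehn twists about the boundary components, let $\sigma$ be the product of those about the connected sum circles, and put $h(G)=\delta\sigma^{-1}$. Let $M(G)$ be the contact $3$--manifold with open book $(\Sigma(G),h(G))$.

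Gay proved that a configuration with graph $G$, and with areas proportional to the $n_i$, has a neighborhood which is a concave filling of $M(G)$. Now suppose that $b^+(G)>1$ and that the adjunction inequality
\begin{equation}\label{adj}
m_i\le 2g_i-2
\end{equation}
fails for a surface other than a sphere of square $-1$. He deduced that $M(G)$ is then not strongly fillable, so that $h(G)$ is not a product of right-handed twists \cite[Corollary 2.1]{Gay}. Our subject is the converse.

By a \emph{positive factorization} we always mean a factorization into right-handed Dehn twists about nonseparating curves. A \emph{bridge} is an edge whose removal disconnects a graph. A graph is \emph{$3$--edge-connected} if it cannot be disconnected by removing fewer than three edges.

\begin{thm}\label{main}
Let $G$ be a positive graph satisfying \eqref{adj} at every vertex. Suppose that either
\begin{itemize}
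\item[(a)] $G$ is $3$--edge-connected and $n\le 2g-4$, or
\item[(b)] $G$ has no bridges, and some vertex has $g_i\ge1$ and $m_i\le 2g_i-4$.
\end{itemize}
Then for every $N\ge0$ the class $\delta\sigma^{-N}$ has arbitrarily long positive factorizations. In particular $h(G)$ has a positive factorization.
\end{thm}

A bridgeless graph satisfying \eqref{adj} satisfies (b) as soon as any one $g_i$ is raised by one, however large the graph is. In case (a) the result is sharp.

\begin{thm}\label{iff}
Let $G$ be a $3$--edge-connected positive graph with at least one edge, and consider the condition
\[ (*)\qquad m_i\le 2g_i-2\ \text{ for all } i,\quad\text{and}\quad n\le 2g-4 . \]
\begin{itemize}
\item[(i)] The class $\delta\sigma^{-N}$ has a positive factorization for every $N\ge 0$ if and only if $(*)$ holds.
\item[(ii)] If $b^+(G)>3$ and no vertex is labelled $(0,-1)$, then $h(G)$ has a positive factorization if and only if $(*)$ holds.
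\end{itemize}
\end{thm}

The closest earlier result concerns graphs with a single vertex. Baykur, Monden and Van Horn-Morris~\cite{BMV}, building on \cite{BKM,BV,DKP}, proved that $\delta$ has arbitrarily long positive factorizations exactly when $n\le 2g-4$. Theorem~\ref{main} shows that in the same range one can also prescribe a multicurve among the vanishing cycles, with arbitrary multiplicities. Fillings of concave plumbing boundaries were studied by Li and Mak~\cite{LM}, who classified the case of finite fundamental group. Fillability alone would not give our theorem, since a Stein fillable open book need not have positive monodromy~\cite{BEV,Wand}.

The proof of Theorem~\ref{main} takes place entirely in mapping class groups. It uses the daisy relation of \cite{PV,EMV} and the four-holed torus relation of Korkmaz and Ozbagci~\cite{KO}. Combining relations on overlapping subsurfaces is the technique known as breeding; see~\cite{BH}. The idea of iterating the two-holed torus relation in genus two, used in Step~4, goes back to \cite{BKM,DKP}. The new ingredients are a relation that adds a path to the graph, and a way of repeating it so that all the error terms lie in one fixed two-holed torus.

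Section~\ref{bridges} shows that Theorem~\ref{main} fails if bridges are allowed in (b), and gives a weaker statement that holds for all graphs.

\section{Applications}

We use the following standard fact (see~\cite{MS}). In a closed symplectic $4$--manifold that is not rational or ruled, an embedded connected symplectic surface violating \eqref{adj} is a sphere of square $-1$. This applies in particular when $b^+>1$.

\begin{cor}\label{pencil}
Let $G$ be as in Theorem~\ref{main}. Then a symplectic configuration with graph $G$ is a fiber of a Lefschetz pencil on a closed symplectic $4$--manifold $(X,\omega)$, and is Poincar\'e dual to $[\omega]$. Moreover $M(G)$ has Stein fillings of arbitrarily large Euler characteristic.
\end{cor}

\begin{proof}
A positive factorization of $h(G)$ turns $\delta=\sigma\,h(G)$ into the monodromy of a Lefschetz pencil. Put the nodes corresponding to $\sigma$ in a single fiber. Its $i$th component has genus $g_i$ and square $n_i-d_i=m_i$. Every component of every fiber contains a base point, so \cite[Theorem 2.11]{Gompf} provides $\omega$. A positive factorization of $h(G)$ of length $l$ also defines a Stein filling of $M(G)$ with Euler characteristic $2-2g-n+l$; see \cite{LP,Giroux}.
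\end{proof}

When $b^+(G)>1$, the Hodge index theorem forbids such a configuration of complex curves in any K\"ahler surface.

\begin{cor}
Let $G$ be a positive graph satisfying (a) or (b), with $b^+(G)>1$ and with no vertex labelled $(0,-1)$. The following are equivalent:
\begin{enumerate}
\item the inequality \eqref{adj} holds at every vertex;
\item $h(G)$ is a product of right-handed Dehn twists;
\item $M(G)$ is Stein fillable;
\item $M(G)$ is strongly fillable;
\item $G$ is the graph of a configuration in a closed symplectic $4$--manifold.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{main} and Corollary~\ref{pencil}, the first condition implies the second and the third. Each of these implies the fourth. Gluing a strong filling to Gay's concave neighborhood gives the fifth, and the fact recalled above leads back to the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
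Sufficiency is Theorem~\ref{main}. For necessity we use two facts from \cite[\S2.2]{BMV} about a positive factorization of $\delta$ with length $l$ and total space $X$. If $X$ is rational or ruled, then $l\le 8g+4$. If $n\ge 2g-3$, then $l$ is bounded in terms of $g$, and $b^+(X)\le3$ unless $(g,n)=(2,1)$.

In (ii), the pencil given by $\delta=\sigma\,h(G)$ contains the configuration. Thus $b^+(X)>3$, and \eqref{adj} holds. As $G$ has at least four vertices, $n\ge 4$, and so $n\le 2g-4$.

In (i), take $N$ large. Then $n\le 2g-4$, and $X$ is not rational or ruled. Putting all the nodes of $\sigma^N$ in one fiber gives symplectic surfaces $\Sigma_i$ in $X$ joined by chains of $N-1$ spheres of square $-2$. If $\Sigma_i$ violates \eqref{adj}, it is a sphere of square $-1$ meeting two disjoint spheres of square $-2$. Two blow-downs then produce a symplectic sphere of square $0$, which is impossible.
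\end{proof}

\begin{rmk}
Gay \cite[Remark 2.2]{Gay} considers $g+1$ disjoint curves that cut a genus $g$ surface into two planar pieces, containing $A$ and $B$ of its boundary components. He shows that they cannot all occur in a factorization of $\delta$ into right-handed twists when $A$ and $B$ are large. For $g\ge2$ and $A,B\ge1$, Theorem~\ref{iff} says that they occur in positive factorizations with arbitrary multiplicities exactly when $A,B\le g-1$ and $A+B\le 2g-4$.

At the other extreme, the proof below applies to every pants decomposition of a closed surface of genus $g\ge 3$ with $3$--edge-connected dual graph. One may place a boundary component in all the pairs of pants except for any two.
\end{rmk}

We have not settled every bridgeless graph.

\begin{qn}
Does Theorem~\ref{iff} hold with ``$3$--edge-connected'' replaced by ``without bridges''?
\end{qn}

\section{The main proof}

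We refine $G$ to a cubic graph, and build that graph from a theta graph by adding paths. The theta graph corresponds to a surface of genus two. Each path adds a tube, which raises $g$ by one and $n$ by two. Step~1 sets up the tools, and Step~2 proves a relation for one tube. Step~3 shows that this relation can be repeated, at a cost supported in a fixed two-holed torus. Step~4 shows that the genus two surface can pay any such cost. Step~5 supplies the graph theory and concludes.

\medskip\noindent{\bf Step 1.}
We call boundary components \emph{holes}. A curve or a hole, and the right-handed twist about it, are denoted by the same letter. Products act from right to left. The image of a curve $\gamma$ under $f$ is written $f[\gamma]$; as a twist it is $f\gamma f^{-1}$. If $x$ and $y$ meet once, then $xy[x]=y$ and $x^{-1}[y]=y[x]$.

Write $x\ge y$ if $xy^{-1}$ has a positive factorization, possibly empty. This relation is transitive. It is preserved by multiplication on either side, by passing to a larger surface, and by capping holes with disks.

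Let $\gamma$ be an oriented curve. Let $X_1,\dots,X_r$ be holes joined to its right-hand side by disjoint arcs, whose feet lie in this order on a segment of $\gamma$. For $i\le j$, let $\gamma_{ij}$ be $\gamma$ pushed across $X_i,\dots,X_j$ along these arcs. Let $z_{ij}$ be the curve between $\gamma$ and $\gamma_{ij}$ that follows the arcs and the segment and surrounds these holes. The map $\gamma_{ij}\gamma^{-1}$ slides the region bounded by $z_{ij}$ once around $\gamma$ in the forward direction. Put $F_i=\gamma_{ii}\gamma^{-1}$.

\begin{lem}\label{daisy}
We have $F_j\cdots F_i=z_{ij}^{-1}X_i\cdots X_j\,\gamma_{ij}\gamma^{-1}$. Suppose that a curve $\alpha$ meets $\gamma$ once and misses the arcs and the segment. Then the curves
\[\alpha_i=F_r\cdots F_{i+1}[\alpha],\qquad 0\le i\le r,\]
are disjoint, and $\alpha_{i-1}$, $\alpha_i$, $X_i$ bound a pair of pants. The same holds for the curves $\alpha'_i=(F_i\cdots F_1)^{-1}[\alpha]$. For all integers $N_i$,
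\[
\Big(\prod_i\alpha_i^{-N_i}\Big)F_r\cdots F_1
=\alpha^{-N_r}F_r\,\alpha^{-N_{r-1}}\cdots F_1\,\alpha^{-N_0}
=F_r\cdots F_1\prod_i(\alpha_i')^{-N_i}.
\]
\end{lem}

\begin{proof}
The first formula is the daisy relation. For two holes it is the lantern relation, and the general case follows by induction, treating $z_{i+1,j}$ as a hole. It shows that $\alpha_i$ is obtained from $\alpha$ by pushing one finger forward along $\gamma$ and around $z_{i+1,r}$. Likewise $\alpha_i'$ is obtained by pushing one finger backward and around $z_{1i}$. In each family the fingers are nested. The last formula follows by moving the powers of $\alpha$ to the left or to the right.
\end{proof}

\medskip\noindent{\bf Step 2.}
Fix $s\ge0$. Take a flat rectangular torus with a horizontal row of round holes, separated by vertical circles. From left to right, cyclically, these are
\[ a,\ A_2,\ p_2,\ D_2,\ e_0,\ Q_1,\ e_1,\ \dots,\ Q_s,\ e_s,\ D_1,\ p_1,\ A_1, \]
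where the capital letters are the holes. Call this surface $T$, and let $c$ be a horizontal circle below the row. Attach an orientable band to $T$, joining the left point of $A_2$ to the right point of $A_1$. Let $b$ be the union of the core of the band and the horizontal segment from $A_1$ to $A_2$ that crosses $a$. We now regard $A_1$ and $A_2$ as interior curves, each meeting $b$ once. See Figure~\ref{fig}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\draw[gray] (0,0) rectangle (12,3);
\foreach \x/\t in {0/a,2.2/p_2,4/e_0,5.8/e_1,7.7/e_2,9.8/p_1,12/a}
 {\draw[dotted,thick] (\x,0)--(\x,3); \node[above] at (\x,3) {$\t$};}
\foreach \x/\t in {1.2/A_2,3.1/D_2,4.9/Q_1,6.7/Q_2,8.9/D_1,10.8/A_1}
 {\draw[fill=gray!20] (\x,1.5) circle (0.3); \node at (\x,1.5) {\scriptsize$\t$};}
\draw (0,0.25)--(12,0.25); \node[right] at (12,0.25) {$c$};
\draw[dashed,rounded corners] (0,0.65)--(2.55,0.65)--(2.55,2.05)--(7.25,2.05)--(7.25,0.65)--(12,0.65);
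\node[right] at (12,0.7) {$\hat c$};
\draw[very thick] (0,1.5)--(0.9,1.5) (11.1,1.5)--(12,1.5); \node[right] at (12,1.5) {$b$};
\draw[thick,rounded corners=3pt] (0.94,1.35)--(0.65,1.35)--(0.65,0.98)--(1.85,0.98)--(1.85,2.4)--(8.2,2.4)--(8.2,0.98)--(11.35,0.98)--(11.35,1.35)--(11.06,1.35);
\node[above] at (4.9,2.4) {$b'$};
\end{tikzpicture}
\caption{The surface $T$ for $s=2$. The curves $b$ and $b'$ close up along the band, which is not drawn.}\label{fig}
\end{figure}

Give each $Q_\beta$ a color, $1$ or $2$, and join it to $b$ by an arc $t_\beta$ as follows.
\begin{itemize}
\item For color $1$, the arc runs to the right, above the holes $Q_j$ of color $1$ and below those of color $2$. It then passes below $D_1$ and $A_1$, and goes up to $b$.
\item For color $2$, the arc runs to the left, above $Q_{\beta-1},\dots,Q_1$ and $D_2$. It then passes below $A_2$, and goes up to $b$.
\end{itemize}
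These arcs miss $a$, and they can be drawn disjointly: raise the holes of color $2$ slightly, so that a horizontal line separates the two colors. Let $f_\beta$ be $b$ pushed across $Q_\beta$ along $t_\beta$, and put $F_\beta=f_\beta b^{-1}$. Set $\eps_\beta=0$ for color $1$ and $\eps_\beta=1$ for color $2$, and set $\eps_0=\eps_{s+1}=0$. Write $Q=Q_1\cdots Q_s$.

\begin{lem}\label{ear}
There is an element $u$ of the group generated by $a$ and $b$ such that, for all integers $N_0,\dots,N_s$,
\[
A_1uA_2\cdot D_1D_2\,p_1^{-2}p_2^{-2}\,Q^2\prod_{i=0}^s e_i^{-N_i}\ \ge\
a^{-M_s}F_s\,a^{-M_{s-1}}\cdots F_1\,a^{-M_0},
\]
where $M_i=N_i+\eps_i-\eps_{i+1}$.
\end{lem}

\begin{proof}
Put
\[ e=e_s,\qquad E=ae,\qquad B=p_1p_2,\qquad U=cEc,\qquad V=B^{-1}UB. \]
Then $V\ge1$, and both $U$ and $V$ exchange $a$ and $e$. In particular $U$ commutes with $E$, so $EcE[c]=c$. Let $z$ be the curve surrounding the row $D_2,Q_1,\dots,Q_s$. The four-holed torus relation \cite[\S3.4]{KO} reads $A_1A_2D_1z=(BcEc)^2$, that is,
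\begin{equation}\label{KO}
A_1A_2D_1z\,B^{-2}=VU.
\end{equation}

The curve $c_i=p_2^{-1}e_i[c]$ passes above $D_2,Q_1,\dots,Q_i$ and below the other holes. Put $\hat c=c_s$, oriented to the right, and $Q_0=D_2$. Let $\hat c_\beta$ be $\hat c$ pushed straight down across $Q_\beta$, and let $P_\beta=\hat c_\beta\hat c^{-1}$. Lemma~\ref{daisy} gives $z^{-1}D_2Q\,c=P_s\cdots P_1\hat c_0$. Since $z^{-1}D_2Q$ commutes with $V$, equation \eqref{KO} gives
\begin{equation}\label{one}
A_1A_2D_1D_2Q\,B^{-2}=VP_s\cdots P_1\,\hat c_0Ec\ \ge\ VP_s\cdots P_1 .
\end{equation}

Next let $a_i=P_s\cdots P_{i+1}[a]$. By Lemma~\ref{daisy}, this curve misses $p_1$ and equals
\[ c_i\hat c^{-1}[a]=p_2^{-1}e_i\,c\,e_i^{-1}e\,c^{-1}[a]=p_2^{-1}c^{-1}e_i\,cE[c]. \]
Hence $UB[a_i]=c\,e_iEcE[c]=c\,e_i[c]=e_i$, and so $V[a_i]=e_i$. Lemma~\ref{daisy} now yields
\begin{equation}\label{two}
\Big(\prod_i e_i^{-M_i}\Big)VP_s\cdots P_1=V\,a^{-M_s}P_s\cdots a^{-M_1}P_1\,a^{-M_0}.
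\end{equation}

It remains to replace the $P_\beta$ by the $F_\beta$. Define $b'=A_2^{-1}eU[b]$. Since $b$ misses $c$ and $e$, we have $U[b]=ca[b]$. Starting from $A_1$, this curve turns down along $a$, runs once to the left along $c$, turns down along $a$ again, and enters $A_2$ from the left. After $e$ is applied, it passes below $A_1$ and $D_1$ and above $z$ and $A_2$. Applying $A_2^{-1}$ makes it pass below $A_2$ instead. So $b'$ is the curve in Figure~\ref{fig}: it runs parallel to $b$ along the band, and passes below $A_2$, above $z$, and below $D_1$ and $A_1$.

In particular $b'$ misses $a$, $\hat c$ and all the $\hat c_\beta$, and the curves $b,b',\hat c$ bound a pair of pants on the upper side of $\hat c$. Also $b'=UaA_2^{-1}[b]$, so \eqref{KO} gives $V[b']=A_1a[b]$. Put
\[ y_\beta=e^{-\eps_\beta}[b'],\qquad u_\beta=a^{1-\eps_\beta}[b],\qquad u=u_s\cdots u_1 .\]
Then $V[y_\beta]=A_1[u_\beta]$, so $A_1uA_1^{-1}V=Vy_s\cdots y_1$. Combining this with \eqref{one}, \eqref{two} and $V\ge1$, we obtain
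\begin{equation}\label{three}
A_1uA_2\,D_1D_2B^{-2}Q^2\prod_i e_i^{-M_i}\ \ge\ y_s\cdots y_1\,a^{-M_s}P_s\cdots a^{-M_1}P_1\,a^{-M_0}\,Q .
\end{equation}

The map $P_\beta$ slides $Q_\beta$ once around the torus to the right. It therefore takes $e_{\beta-1}$ to $e_\beta$, and it fixes $b'$. Move each $y_\beta$ to the right until it stands just before $P_\beta$. It arrives as $e_\beta^{-\eps_\beta}[b']$, and together with $P_\beta$ and the central twist $Q_\beta$ it forms the factor
\[ e_\beta^{-\eps_\beta}\,(b'P_\beta Q_\beta)\,e_{\beta-1}^{\eps_\beta}. \]

Consider the arc that goes up from $Q_\beta$ across $\hat c$, and then follows $\hat c$ until it reaches $b$, to the right for color $1$ and to the left for color $2$. Let $\phi_\beta$ be $b$ pushed across $Q_\beta$ along this arc. This curve lies in the four-holed sphere bounded by $b,b',\hat c_\beta,Q_\beta$, and it meets $\hat c$ twice. The lantern relation gives $b\,b'\hat c_\beta Q_\beta=\hat c\,\phi_\beta\phi'$. Here $\phi'$ is obtained by pushing $b'$ across $Q_\beta$, so it is nonseparating. Thus
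\[ b'P_\beta Q_\beta\ge\phi_\beta b^{-1}. \]

Make these substitutions, and move all the letters $e_i^{\pm1}$ to the right end. They commute with $a$ and $b$, and they replace $\phi_\beta$ by its image under
\[ e_\beta^{-\eps_\beta}\prod_{j>\beta}(e_{j-1}e_j^{-1})^{\eps_j}. \]
If $Q_\beta$ has color $2$, then $\phi_\beta=f_\beta$ misses all these curves and is unchanged. If $Q_\beta$ has color $1$, then $e_{j-1}e_j^{-1}$ turns an arc passing above $Q_j$ into one passing below it, so the image is again $f_\beta$. The right side of \eqref{three} is therefore at least
\[ a^{-M_s}F_s\cdots a^{-M_1}F_1\,a^{-M_0}\prod_i e_i^{\eps_{i+1}-\eps_i}. \]
Multiplying on the right by the inverse of the last product proves the lemma.
\end{proof}

\medskip\noindent{\bf Step 3.}
Let $S$ be a torus with two boundary curves $\partial_1,\partial_2$, embedded with connected complement in a surface $\Sigma$. Let $H$ be the group of mapping classes supported in $S$, and put $\partial=\partial_1\partial_2$. If $a,b,a'$ is a chain of curves filling $S$, then $H$ is generated by $a,b,a',\partial_1$, and $\partial=(aa'b)^4$. Every one of these generators $x$ satisfies $1\le x\le\partial$. Hence
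\begin{equation}\label{cofinal}
\partial\ge a^4,\qquad\text{and for each $h\in H$ we have $\partial^k\ge h$ for all large $k$.}
\end{equation}

Suppose that some holes of $\Sigma$ are designated as \emph{ports}. Each port has a color $i\in\{1,2\}$ and a \emph{tether}, which is an embedded arc outside $S$ from the port to $\partial_i$. Tethers of different colors are required to be disjoint.

Extend a tether inside $S$ to an embedded arc that ends on a nonseparating curve of $S$ and otherwise misses that curve. Pushing the curve across the port along this arc gives a \emph{finger curve} of the port. By the classification of surfaces, $H$ acts transitively on the finger curves of a given port. A \emph{word} is a product
\[ h_0f_1h_1\cdots f_rh_r,\qquad h_j\in H, \]
in which the $f_j$ are finger curves, one for each port, in any order.

\begin{lem}\label{step}
Let $p_1,p_2$ be ports of colors $1,2$. Form $\Sigma'$ by gluing to them the part of $T$ between $p_2$ and $p_1$ that contains $D_2,Q_1,\dots,Q_s,D_1$. Let the ports of $\Sigma'$ be the remaining ports of $\Sigma$ and the $Q_\beta$, colored arbitrarily. Then the $Q_\beta$ can be given tethers so that, for every word $w$ of $\Sigma$ and every $N$, there is a word $w'$ of $\Sigma'$ with
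\[ w\,\tau\ge w',\qquad\text{where}\quad \tau=D_1D_2\,p_1^{-2}p_2^{-2}\,Q^2\prod_ie_i^{-N}. \]
\end{lem}

\begin{proof}
Take any two ports of colors $1$ and $2$. Extend their tethers disjointly to opposite sides of one nonseparating curve $a\subset S$. This gives disjoint finger curves $A_1$ and $A_2$. Now $A_1$ commutes with $\partial_2$, and $A_2$ commutes with $\partial_1$. For any $h,u\in H$ and large $k$, \eqref{cofinal} gives
\[ A_1hA_2=\partial_2^{-k}A_1(\partial^kh)A_2\,\partial_1^{-k}\ \ge\ \partial_2^{-k}A_1uA_2\,\partial_1^{-k}. \]
By transitivity, if $f$ and $f'$ are any finger curves of these two ports, then for all $h,u\in H$,
\begin{equation}\label{insert}
fhf'\ge h'A_1uA_2\,h''\quad\text{for some } h',h''\in H .
\end{equation}
The same holds with the colors exchanged. Take $u=1$ and use $A_1A_2=A_2A_1$. We see that two consecutive finger curves of different colors in a word can be interchanged, at the cost of decreasing the word. Every shuffle of the two colors can be reached in this way. So we may assume that the finger curve of $p_1$ in $w$ is followed by that of $p_2$.

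Choose $a,A_1,A_2$ as above for $p_1$ and $p_2$. Choose $b\subset S$ meeting $a$ once and missing the extended tethers. A thin neighborhood of $a$, the two ports and their extended tethers is a four-holed sphere bounded by $A_1,A_2,p_1,p_2$. Together with the new tube and a band along $b$, it forms the surface of Step~2. We make the identification so that $S\cap T$ is the vertical strip containing $a$ between the centers of $A_1$ and $A_2$.

Use the part of $t_\beta$ outside $S$ as the tether of $Q_\beta$. Then $f_\beta$ is a finger curve. Outside the tube, a new tether of color $i$ stays close to $p_i$ and its tether. So tethers of different colors are still disjoint.

By \eqref{insert} we may assume that $w$ contains the subword $A_1uA_2$, with $u$ as in Lemma~\ref{ear}. The element $\tau$ commutes with everything supported in $\Sigma$, so we can place it after this subword. Lemma~\ref{ear} then gives $w'$.
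\end{proof}

\medskip\noindent{\bf Step 4.}
Let $\Theta$ be a graph consisting of two trivalent vertices joined by three paths $L_0,L_1,L_2$, with $s\ge1$ bivalent vertices in all. Color the bivalent vertices so that those on $L_1$ have color $1$ and those on $L_2$ have color $2$. The colors on $L_0$ are arbitrary. Let $\Sigma_\Theta$ be a surface of genus two with $s$ holes $Q_\beta$. A multicurve has \emph{type $\Theta$} if it is a pants decomposition with dual graph $\Theta$ in which each hole has the color of its vertex.

\begin{lem}\label{base}
Fix $N$. There are a two-holed torus $S\subset\Sigma_\Theta$, colors and tethers making all the holes ports, and a word $w_0$, with the following property. For every $k$ there is a multicurve of type $\Theta$ whose multitwist $\sigma_0$ satisfies
\[ Q^2\sigma_0^{-N}\ge\partial^kw_0 . \]
\end{lem}

\begin{proof}
Glue the tube of Lemma~\ref{step} directly to $S$, with $p_i$ parallel to $\partial_i$, and cap $D_1$ and $D_2$. The result is $\Sigma_\Theta$. In it $e_s=\partial_1$ and $e_0=\partial_2$, and the element $h_0=A_1uA_2\,p_1^{-2}p_2^{-2}$ lies in $H$.

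Choose $0\le q\le r\le s$ so that $L_2$, $L_0$ and $L_1$ have $q$, $r-q$ and $s-r$ bivalent vertices respectively. Give $Q_1,\dots,Q_q$ color $2$, give $Q_{q+1},\dots,Q_r$ the colors along $L_0$, and give $Q_{r+1},\dots,Q_s$ color $1$. The arcs $t_\beta$ provide tethers as before. Put $N_i=N$ for $q\le i\le r$ and $N_i=0$ otherwise, and let
\[ \Omega=Q^2\prod_{i=q}^re_i^{-N}. \]
Let $W$ be the right side of Lemma~\ref{ear} for these exponents. Adding $4j$ to both $N_0$ and $N_s$ in that lemma gives
\[ h_0\,\Omega\,\partial^{-4j}\ge a^{-4j}\,W a^{-4j}. \]
Multiply on both sides by $\partial^{2j}$. Since $\partial\ge a^4$, we get $h_0\Omega\ge\partial^jW\partial^j$ for all $j\ge 0$.

The exponents $M_i$ vanish for $0<i<q$ and for $r<i<s$. So, up to powers of $a$ at its two ends, $W$ equals $W_1YW_2$, where
\[ W_1=F_s\cdots F_{r+1},\qquad W_2=F_q\cdots F_1, \]
and $Y$ is a product of $F_r,\dots,F_{q+1}$ and powers of $a$. By \eqref{cofinal},
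\begin{equation}\label{free}
\Omega\ge h\,W_1YW_2\qquad\text{for every } h\in H .
\end{equation}

The curves $e_q,\dots,e_r$ will be the edges of $L_0$. To get the other edges, apply Lemma~\ref{daisy} with $\alpha=a$ and with $\gamma=b$, oriented to the right. Use it on $W_1$ to obtain the curves $\alpha_i$, and on $W_2$ to obtain the curves $\alpha_i'$. In both cases the feet of the arcs $t_\beta$ are in the required order.

The $\alpha_i$ lie in a thin neighborhood of $a\cup\rho_1\cup Z_1$. Here $Z_1$ is a disk containing $Q_{r+1},\dots,Q_s$ and lying between $e_r$ and $\partial_1$, and $\rho_1$ is an arc from $a$ to $Z_1$ that crosses $\partial_1$ once and misses $\partial_2$ and $e_r$. Likewise the $\alpha_i'$ lie near $a\cup\rho_2\cup Z_2$, where $Z_2$ lies between $\partial_2$ and $e_q$. By transitivity, some $h_1\in H$ moves $a\cup\rho_1$ off $a\cup\rho_2$, in such a way that $h_1[a]$ and $a$ cut $S$ into two pairs of pants. The element $h=\partial^kh_1$ has the same property.

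The curves $h[\alpha_i]$, $\alpha_i'$ and $e_q,\dots,e_r$ therefore form a multicurve of type $\Theta$. By \eqref{free},
\[
Q^2\sigma_0^{-N}=\prod_i h[\alpha_i]^{-N}\cdot\Omega\cdot\prod_i(\alpha_i')^{-N}
\ \ge\ \partial^k h_1\Big(\prod_i\alpha_i^{-N}\Big)W_1\,Y\,W_2\prod_i(\alpha_i')^{-N}.
\]
By Lemma~\ref{daisy}, the product that follows $\partial^k$ is a word. It does not depend on $k$.
\end{proof}

\medskip\noindent{\bf Step 5.}
We first refine $G$ to a cubic graph. The following lemma is known (compare~\cite{CV}), and we include its short proof.

\begin{lem}\label{cubic}
A bridgeless graph, possibly with loops, whose degrees are all at least three can be made cubic by splitting vertices, in such a way that no new edge lies in a cut with fewer than three edges.
\end{lem}

\begin{proof}
At a vertex of degree $d\ge4$, detach the half-edges to form $d$ leaves. We claim that some pair of these leaves cannot be separated from the other leaves by removing fewer than two edges. If the detached graph is disconnected, each component contains at least two of the leaves, and we take a pair from different components. If it is connected, take three leaves $x,y,z$. One of the pairs $\{x,y\}$ and $\{x,z\}$ works, because the partitions defined by two bridges of a connected graph are nested. Now join the chosen pair at one vertex and the other leaves at a second vertex, connect the two by an edge, and repeat.
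\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Add $g_i$ loops at each vertex $v_i$. Its degree becomes $2g_i+d_i$, which is at least $n_i+2\ge3$ by \eqref{adj}. A cubic graph $\Gamma$ obtained by splitting vertices is dual to a pants decomposition of the closed surface of genus $g$ that includes the curves of $\sigma$. It has $2g_i-2+d_i\ge n_i$ vertices over $v_i$.

We claim that we can choose $\Gamma$ without bridges, together with a subgraph $\Theta=L_0\cup L_1\cup L_2$ as in Step~4 with trivalent vertices $x_1,x_2$, so that:
\begin{itemize}
\item[(A)] at least $n_i$ vertices other than $x_1,x_2$ lie over each $v_i$;
\item[(B)] no component of $\Gamma\setminus\Theta$ has all its feet on $L_1$, or all its feet on $L_2$.
\end{itemize}
Here $\Gamma$ is regarded as a topological space, and the \emph{feet} of a component are the points of $\Theta$ in its closure.

In case (b), omit one loop at the distinguished vertex, which still has degree at least three, and apply Lemma~\ref{cubic}. Choose an edge with an end over the distinguished vertex, and replace its middle third by two parallel edges $L_1,L_2$. Their ends $x_1,x_2$ count as lying over that vertex. A cycle through the chosen edge provides $L_0$. Conditions (A) and (B) are clear.

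In case (a), Lemma~\ref{cubic} gives a $3$--edge-connected $\Gamma$. Since $n\le2g-4$, we can choose $x_1,x_2$ satisfying (A). Menger's theorem provides three paths between them. We obtain (B) by a rerouting argument that goes back to Tutte. Call a component of $\Gamma\setminus\Theta$ \emph{local} if all its feet lie on one path, and call the subpath between its extreme feet its \emph{span}. Choose the three paths so that the union of the nonlocal components is maximal.

Suppose that a local component exists, and let $J$ be a connected component of the union of the spans. Some vertex $x$ of $J$ is a foot of a nonlocal component, since otherwise two edges would disconnect $\Gamma$. This vertex lies in the interior of the span of a local component $C$. Replace that span by a path through $C$. The interior of the old span becomes part of a nonlocal component, and every old nonlocal component is contained in a new one. This contradicts maximality, and the claim is proved.

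We now build $\Gamma$ from $\Theta$ by adding \emph{ears}, that is, paths meeting the graph built so far exactly in their ends. For each component $C$ of $\Gamma\setminus\Theta$, use (B) to add first an ear through $C$ whose ends are not both on $L_1$ and not both on $L_2$. While $C$ is not exhausted, some unused edge starts at a vertex of $C$ that has already been reached. This edge is not a bridge, so it begins another ear.

Since $\Gamma$ is cubic, each ear has distinct ends, and every vertex other than $x_1,x_2$ is an end of exactly one ear. We can therefore color these vertices so that the two ends of each ear have different colors, the vertices on $L_1$ have color $1$, and those on $L_2$ have color $2$. The graph $\Theta$ has a bivalent vertex, because $g\ge3$.

Fix $N$. Start with the surface of Lemma~\ref{base}, and apply Lemma~\ref{step} once for each ear, with the holes $Q_\beta$ corresponding to the interior vertices of the ear. Let $\tau_1,\dots,\tau_m$ be the elements $\tau$ that occur. The final surface has a multicurve with dual graph $\Gamma$ and multitwist $\sigma_\Gamma$. It has one hole at each vertex other than $x_1,x_2$, and no ports. Each port occurs with exponent $2$ when it is created and with exponent $-2$ when it is used. Hence
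\[ \delta\,\sigma_\Gamma^{-N}=(Q^2\sigma_0^{-N})\,\tau_1\cdots\tau_m\ \ge\ \partial^kw_0\,\tau_1\cdots\tau_m\ \ge\ \partial^kw_m , \]
where $w_m$ is a word that does not depend on $k$. As there are no ports, $w_m\in H$. For large $k$, \eqref{cofinal} gives $\delta\ge\sigma_\Gamma^N$. The multicurve depends on $N$ and $k$, but its homeomorphism type does not, and $\delta$ is central. So this inequality holds for one fixed multicurve and all $N$.

By (A), we can cap holes so that exactly $n_i$ remain over each $v_i$. This gives $\Sigma(G)$. The curves of $\sigma_\Gamma$ are nonseparating and include those of $\sigma$. Therefore $\delta\sigma^{-N}\ge\sigma_\Gamma^{N'}$ for all $N,N'\ge0$.
\end{proof}

\section{Graphs with bridges}\label{bridges}

At a bridge there is an obstruction beyond \eqref{adj}.

\begin{prop}\label{obstruction}
Let $G$ be a positive graph with $b^+(G)>1$. Suppose that $v_0$ has degree one and label $(1,0)$, and that its neighbor $v_1$ has $g_1\ge1$ and $m_1=2g_1-2$. Then $h(G)$ has no positive factorization.
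\end{prop}

For example, the path with labels $(1,0),(2,2),(3,2)$ satisfies every hypothesis of Theorem~\ref{main}(b) except the absence of bridges.

\begin{proof}
Otherwise, as in Corollary~\ref{pencil}, there is a pencil on a manifold $(X,\omega)$ whose only reducible fiber is $D=\bigcup\Sigma_i$, with $D$ dual to $[\omega]$. Choose the almost complex structure $J$ in Gompf's construction so that the pencil is $J$--holomorphic and $J$ is integrable near $D$. The class $A=[\Sigma_0]$ has $A^2=K\cdot A=0$ and area $1$. Since $[\omega]$ is integral, any $J$--holomorphic cycle $Z$ in the class $A$ is reduced and irreducible.

If $Z$ were not contained in a fiber, it would be a section missing the base points. It would then be an embedded sphere, contrary to the adjunction formula. It is not a whole fiber, because $D^2>0$. So $Z$ is a component of $D$. It must be a torus containing one base point $x$ and one node $y$. Its normal bundle is $\mathcal O(x-y)$, which is nontrivial of degree zero. Thus $Z$ is regular and has sign $+1$.

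By Gromov compactness, the same count holds for a generic structure near $J$, so the Gromov invariant of $A$ is positive. Since $b^+(X)>1$, Taubes's theorem~\cite{Taubes} identifies it, up to sign, with the Seiberg--Witten invariant of $A$. By the symmetry of these invariants, that of $K-A$ is also nonzero. Hence $K-A$ is represented by a $J$--holomorphic cycle. As $\Sigma_1^2\ge0$, positivity of intersections gives $(K-A)\cdot\Sigma_1\ge0$. But this number is $-1$.
\end{proof}

Bridges can be allowed at the price of a stronger inequality at their ends. Let $r_i$ be the number of bridges at $v_i$.

\begin{prop}
Let $G$ be a positive graph with $m_i+r_i\le2g_i-2$ for all $i$. Suppose that each component of the graph obtained by deleting the bridges has a vertex with $g_i\ge1$ and $m_i+r_i\le2g_i-4$. Then $\delta\sigma^{-N}$ has a positive factorization for every $N\ge0$.
\end{prop}

\begin{proof}
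Cut $\Sigma(G)$ along the circles $\zeta$ corresponding to the bridges. Each piece corresponds to a component $C$ of the graph with its bridges deleted. With the labels $(g_i,m_i+r_i)$, this component satisfies the hypotheses of Theorem~\ref{main}(b).

Run the proof of that theorem with one extra bivalent vertex for each bridge at $v_i$. Place it next to a vertex over $v_i$, on an edge other than $L_1$ and $L_2$. These vertices give ports that are never used, and we identify them with the circles $\zeta$. Discarding their finger curves from the final word, we get
\[ \delta_C\prod\zeta^2\ge\sigma_C^{N'}\qquad\text{for all } N'. \]
Here $\delta_C$ is the part of $\delta$ in this piece, the product is over the circles $\zeta$ bounding the piece, and $\sigma_C$ is the refined multitwist. Multiplying over all $C$ gives $\delta\prod\zeta^4\ge\prod_C\sigma_C^{N'}$.

The two pairs of pants adjacent to a circle $\zeta$ form a four-holed sphere bounded by curves of the $\sigma_C$. In a lantern relation on it that contains $\zeta$, the other two interior curves are nonseparating. Each curve of a $\sigma_C$ bounds at most two of these spheres, so $\prod_C\sigma_C^2\ge\prod\zeta$. Taking $N'=3N+8$ gives $\delta\ge\prod_C\sigma_C^N\prod\zeta^N\ge\sigma^N$.
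\end{proof}

\end{document}
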